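\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Fc}{\mathcal{F}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Hilbert series of modules of given depth]{The Hilbert Series of Multigraded Modules of Given Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field and $R=K[X_1,\dots,X_n]$. Stanley's conjecture predicted that the Hilbert series of a multigraded $R$-module of depth at least $d$ is a sum of shifted Hilbert series of polynomial rings in at least $d$ variables. We prove that this holds precisely for $d\le1$ and $d\ge n-1$, and that in every other case it cannot be repaired. It is then undecidable which series occur up to a multiple, and in a fixed finite range of degrees they span a cone that is not semialgebraic. A similar dichotomy holds for the flag $f$-vectors of colored Cohen--Macaulay simplicial complexes. The proof encodes an arbitrary subspace arrangement in the Hilbert series of a Cohen--Macaulay module in four variables.
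\end{abstract}

\maketitle

\section{Introduction}

The theory of Stanley decompositions grew out of the wish to understand depth combinatorially. Let $R=K[X_1,\dots,X_n]$, and let all modules be finitely generated and $\ZZ^n$-graded. The conjecture named after Stanley \cite{Sta82} says that a module of depth $d$ is a direct sum of vector spaces $K[Z]m$, each free over a set $Z$ of at least $d$ variables.

Bruns, Krattenthaler and Uliczka \cite{BKU10} isolated the numerical part of this statement. A \emph{Hilbert decomposition} of depth at least $d$ expresses the Hilbert series as a finite sum of terms $t^a/\prod_{i\in Z}(1-t_i)$ with $|Z|\ge d$. They asked whether every module of depth at least $d$ has one. A positive answer would have described all Hilbert series of modules of given depth, as Uliczka's theorem \cite{Uli10} does for the standard grading. Hilbert decompositions also serve as a first step towards Stanley decompositions when the graded components have dimension greater than one. Katth\"an and Sieg \cite{KS14} used them in this way for the upper half of the Koszul complex.

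Duval, Goeckner, Klivans and Martin \cite{DGKM16} refuted the conjecture with a Stanley--Reisner ring, and by \cite[Proposition 2.8]{BKU10} their example refutes the numerical version too. The question remains which series do occur. One may hope for a longer list of building blocks, or at least for a description up to scalar multiples as in Boij--S\"oderberg theory \cite{ES09}. We settle this for all $n$ and $d$.

For $g\in\NN^n$, restrict the Hilbert functions of all $\NN^n$-graded modules of depth at least $d$ to the finite box $[0,g]$. Let $\Hc(n,d,g)$ be the closed convex cone which they span.

\begin{thm}\label{main1}
Let $K$ be any field and fix $0\le d\le n$.
\begin{enumerate}
\item If $d\le1$ or $d\ge n-1$, then a series is the Hilbert series of a module of depth at least $d$ if and only if it has a Hilbert decomposition of depth at least $d$.
\item If $2\le d\le n-2$, then no algorithm decides, given $P\in\ZZ[t_1,\dots,t_n]$, whether some positive integer multiple of $P/\prod_i(1-t_i)$ is the Hilbert series of a module of depth at least $d$.
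\item If $2\le d\le n-2$, then there is a $g$ such that $\Hc(n,d,g)$ is not semialgebraic. In particular it is not polyhedral.
\end{enumerate}
\end{thm}

So the Stanley spaces cannot be replaced by any class of modules of depth at least $d$ whose components have bounded dimension (Corollary~\ref{cor:blocks}).

The same phenomenon occurs for face numbers. A simplicial complex is \emph{$n$-colored} if its vertices carry colors in $[n]=\{1,\dots,n\}$ and no face repeats a color. Its \emph{flag $f$-vector} lists, for each $F\subseteq[n]$, the number $f_F$ of faces with color set $F$. Let $\Fc(n,d)$ be the closed convex cone spanned by the flag $f$-vectors of the $n$-colored complexes of dimension $d-1$ that are Cohen--Macaulay over $K$.

\begin{thm}\label{main2}
Let $K$ be any field.
\begin{enumerate}
\item If $d\le n\le d+1$, then $\Fc(n,d)$ is spanned by the indicator vectors of the intervals $[F,G]$ with $F\subseteq G\subseteq[n]$ and $|G|=d$.
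\item There is a $d_0$ such that $\Fc(n,d)$ is not semialgebraic whenever $d\ge d_0$ and $n\ge d+2$.
\item No algorithm decides, given $d$, a rational linear subspace $L$ and a rational linear form, whether the form vanishes on $L\cap\Fc(d+2,d)$.
\end{enumerate}
\end{thm}

For $n=d$, part (1) amounts to Stanley's theorem \cite{Sta79} that balanced Cohen--Macaulay complexes have nonnegative flag $h$-vectors. For partitionable complexes the description in (1) is valid with any number of colors. For Cohen--Macaulay complexes of large dimension, two extra colors already rule out every finite list of polynomial inequalities.

Section~\ref{sec:depth} collects the facts on depth that we need and proves Theorem~\ref{main1}(1). Section~\ref{sec:arr} deals with subspace arrangements. In Section~\ref{sec:four} we attach a module in four variables to an arrangement. The main point is that \emph{every} module of depth at least two with the same Hilbert function gives back an arrangement with the same dimensions. In Section~\ref{sec:flag} we pass from these modules to simplicial complexes.

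Several ingredients come from earlier work. Our module is modeled on a small relative complex in \cite{DGKM16}, see Example~\ref{ex:dgkm}. Theorem~\ref{main1}(2) is a reduction from a theorem of K\"uhne and Yashfe \cite{KY1}, and the use of solvable groups for Theorem~\ref{main2}(3) follows their paper \cite{KY2}. That the cone of rank functions of subspace arrangements is not semialgebraic is proved in \cite{LRC26}. We include a short argument of this kind because Section~\ref{sec:flag} needs examples defined by set partitions.

The values of $g$ and $d_0$ obtained here are large, and we do not determine the least ones. We also make no claim about the Stanley depth in the lower half of the Koszul complex.

\section{Hilbert Decompositions and Depth}\label{sec:depth}

We begin with the cases in which Hilbert decompositions suffice.

\begin{proof}[Proof of Theorem~\ref{main1}(1)]
A Hilbert decomposition is the series of a direct sum of shifted polynomial rings, which gives one implication. For the other, the case $d=0$ follows from a prime filtration, the case $d=1$ is \cite[Proposition 2.13]{BKU10}, and for $d=n$ the module is free.

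If $d=n-1$, there is a resolution
\[0\to\bigoplus_jR(-b_j)\to\bigoplus_iR(-a_i)\to M\to0.\]
A nonzero term of a nonzero maximal minor gives an injection $j\mapsto i(j)$ with $a_{i(j)}\le b_j$. So $M$ has the Hilbert series of a direct sum of shifted copies of $R$ and of modules $R/(X^c)$. The latter are filtered by shifted copies of the rings $R/(X_i)$.
\end{proof}

A \emph{diagram} on $[0,g]$ is a functor $M$ from this poset to an abelian category. Throughout, all $g_i$ are positive. A diagram of finite-dimensional vector spaces is the same as a \emph{$g$-determined} module \cite{Mil00}. This is an $\NN^n$-graded module on which $X_i\colon M_a\to M_{a+e_i}$ is bijective whenever $a_i\ge g_i$.

\begin{lem}\label{lem:pull}
Let $M$ be an $\NN^n$-graded module, let $g'\in\NN^{n'}$, and let $\lambda\colon[0,g']\to\NN^n$ preserve componentwise minima. Then the $g'$-determined module $M\circ\lambda$ satisfies $\pd(M\circ\lambda)\le\pd M$.
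\end{lem}
\begin{proof}
Composition with $\lambda$ is exact. It takes $R(-b)$ to the diagram which is $K$ on $\{a\mid\lambda(a)\ge b\}$ and zero elsewhere. This set is empty or an interval $[b',g']$, so free resolutions go to free resolutions.
\end{proof}

In particular, restriction to a box does not decrease the depth.

Let $a\in\ZZ^n$ with $-1\le a_i<g_i$ for all $i$. For $F\subseteq[n]$ we write $a^F$ for the vector obtained by replacing $a_i$ with $g_i$ for all $i\in F$. Put $M_b=0$ if $b$ has a negative entry. With the usual signs we get a complex
\[ C_a(M),\qquad C_a^j(M)=\bigoplus_{|F|=j}M_{a^F}. \]
For a $g$-determined module this is the \v{C}ech complex in degree $a$. In degrees with some $a_i\ge g_i$ the \v{C}ech complex is exact, and entries below $-1$ give nothing new. Hence
\begin{equation}\label{eq:depth}
\depth M\ge d\iff H^j(C_a(M))=0\text{ for all $j<d$ and all }a.
\end{equation}
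For a general diagram we take \eqref{eq:depth} as the definition.

\begin{lem}\label{lem:reduce}
Let $M$ be a diagram of depth at least $d$ on $[0,g]$, where $g_n=1$. Let $M^0\to M^1$ be its two layers.
\begin{enumerate}
\item If $M^1=0$, then $\depth M^0\ge d$.
\item Suppose that $M_b=0$ whenever $b_i=g_i$ for at least $d$ indices $i<n$. Then $M^0\to M^1$ is injective and its cokernel has depth at least $d-1$.
\end{enumerate}
\end{lem}
\begin{proof}
The complex $C_{(a,0)}(M)$ is the total complex of $C_a(M^0)\to C_a(M^1)$. This proves everything except the injectivity in (2).

Suppose that $N=\ker(M^0_b\to M^1_b)$ is nonzero, with $b$ maximal. The set $G=\{i<n\mid b_i=g_i\}$ has fewer than $d$ elements. Let $a$ be obtained from $(b,0)$ by putting $-1$ in the positions in $G$. Then $C_a(M)$ starts with $M^0_b$ in position $|G|$. The differential kills $N$, by the maximality of $b$. This contradicts \eqref{eq:depth}.
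\end{proof}

\subsection{Limits of Hilbert functions}
The following notion lets us treat Hilbert functions and their limits at the same time.

\begin{dfn}
A \emph{measured category} is an abelian category with a function $\dim$ from its objects to $\RR_{\ge0}$ that is additive on short exact sequences and vanishes only on zero objects.
\end{dfn}

Finite-dimensional vector spaces are the basic example. In any measured category an injection between objects of equal dimension is an isomorphism. Consequently, if a composite of maps between objects of equal dimension is an isomorphism, then so is each factor.

\begin{lem}\label{lem:limit}
Every $h\in\Hc(n,d,g)$ is the dimension function of a diagram of depth at least $d$ in a measured category.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:pull} and by taking direct sums, $h$ is a limit of functions $h_k/N_k$, where $N_k>0$ and $h_k$ is the Hilbert function of a $g$-determined module $M_k$ of depth at least $d$. Consider the abelian category of sequences $(V_k)$ of vector spaces with $\dim V_k=O(N_k)$. Define the dimension of a sequence as the limit of $\dim V_k/N_k$ along a fixed nonprincipal ultrafilter. The quotient by the Serre subcategory of objects of dimension zero is a measured category. The quotient functor is exact, so the image of $(M_k)$ is the required diagram.
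\end{proof}

\section{Subspace Arrangements}\label{sec:arr}

In this section we work in a measured category and call subobjects subspaces.

\begin{dfn}
An \emph{arrangement} $\Ac$ of size $m$ is an object $V$ with two lists of subspaces $U_1,\dots,U_m$ and $W_1,\dots,W_m$. We set $U_0=W_0=V$. The \emph{type} of $\Ac$ is the matrix
\[\tau=\bigl(\dim(U_s\cap W_t)\bigr)_{0\le s,t\le m}.\]
\end{dfn}

Types record only pairwise intersections, but this is no restriction. The \emph{dimension function} of a family $E_1,\dots,E_k\subseteq V$ is $\delta(A)=\dim\bigcap_{i\in A}E_i$ for $A\subseteq[k]$, with $\delta(\emptyset)=\dim V$. Put $m=2^k-1$ and identify $\{0,\dots,m\}$ with the subsets of $[k]$, so that $0$ is the empty set. For any real function $\delta$ on these subsets let $\tau(\delta)$ be the matrix $(\delta(A\cup B))_{A,B}$.

\begin{lem}\label{lem:family}
There is an arrangement of type $\tau(\delta)$ if and only if there is a family with dimension function $\delta$.
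\end{lem}
\begin{proof}
Given a family, put $U_A=W_A=\bigcap_{i\in A}E_i$. Conversely, in an arrangement of type $\tau(\delta)$ the spaces $U_A$, $W_A$ and $U_A\cap W_A$ have equal dimension, so $U_A=W_A$. In the same way $U_B\subseteq U_A$ for $A\subseteq B$. Hence $U_{A\cup B}\subseteq U_A\cap U_B$, with equality by dimension. So the spaces $E_i=U_{\{i\}}$ have dimension function $\delta$.
\end{proof}

A subspace of $K^\Omega$, for a finite set $\Omega$, is \emph{combinatorial} if it is cut out by equations of the forms $\xi(\omega)=\xi(\omega')$ and $\xi(\omega)=0$. It has a basis consisting of the indicator functions of disjoint subsets of $\Omega$, which we call its \emph{blocks}. Intersections of combinatorial subspaces are combinatorial.

\subsection{Operators}
We use the classical von Staudt encoding. Let $\Phi$ be a finite set of symbols containing $1$. Suppose that each $\varphi\in\Phi$ acts on an object $P$, with $1$ acting as the identity. In $V=P^3$ consider the $3+3|\Phi|$ subspaces
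\begin{equation}\label{eq:graphs}
N_i=\{\xi_i=0\},\qquad \Gamma_{ij}^\varphi=\{\xi_j=\varphi\xi_i\}\quad(1\le i<j\le3).
\end{equation}
With $p=\delta(\emptyset)/3$, their dimension function satisfies the linear equations
\begin{equation}\label{eq:staudt}
\begin{gathered}
\delta(N_i)=\delta(\Gamma_{ij}^\varphi)=2p,\qquad \delta(N_1,N_2,N_3)=0,\\
\delta(\Gamma_{ij}^\varphi,N_i)=\delta(\Gamma_{ij}^\varphi,N_i,N_j)=\delta(\Gamma_{ij}^1,N_j)=p,\\
\delta(\Gamma_{12}^\varphi,\Gamma_{23}^1,\Gamma_{13}^\varphi)=\delta(\Gamma_{12}^1,\Gamma_{23}^\varphi,\Gamma_{13}^\varphi)=p.
\end{gathered}
\end{equation}
Moreover, for $\varphi,\psi,\chi\in\Phi$ we have
\begin{equation}\label{eq:read}
\begin{aligned}
\dim\ker(\chi-\psi\varphi)&=\delta(\Gamma_{12}^\varphi,\Gamma_{23}^\psi,\Gamma_{13}^\chi),\\
\dim(\ker\varphi\cap\ker\psi)&=\delta(\Gamma_{12}^\varphi,\Gamma_{13}^\psi,N_2,N_3),\\
\dim(\im\varphi+\im\psi)&=2p-\delta(\Gamma_{13}^\varphi,\Gamma_{23}^\psi).
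\end{aligned}
\end{equation}
So the conditions $\chi=\psi\varphi$ and $\im\psi\subseteq\im\varphi$ are homogeneous linear equations for $\delta$.

\begin{lem}\label{lem:staudt}
Every family satisfying \eqref{eq:staudt} is isomorphic to one of the form \eqref{eq:graphs}.
\end{lem}
\begin{proof}
Put $P_i=V/N_i$. The first line gives $V\cong P_1\oplus P_2\oplus P_3$. By the second line, $\Gamma_{ij}^\varphi$ is the sum of the remaining summand and a subspace of $P_i\oplus P_j$ of dimension $p$ that meets $P_j$ in zero. This subspace is the graph of a map $\varphi_{ij}\colon P_i\to P_j$, and $1_{ij}$ is an isomorphism. Identify the $P_i$ by means of $1_{12}$ and $1_{23}$. The third line then says that $\varphi_{12}=\varphi_{13}=\varphi_{23}$.
\end{proof}

\begin{lem}\label{lem:ineq}
Let $S,T$ be commuting operators on $P$ with $\im T\subseteq\im S$. Put $p=\dim P$, $x=\dim\ker S$ and $y=\dim(\ker S\cap\ker T)$. Then
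\[p\ge jx-\binom j2y\qquad\text{for all }j\ge1.\]
\end{lem}
\begin{proof}
The space $D_i=\ker S\cap\im S^i$ has dimension $\dim\im S^i-\dim\im S^{i+1}$, so $\sum_{i=0}^{j-1}\dim D_i\le p$. The operator $T$ maps $D_i$ to $D_{i+1}$ with kernel of dimension at most $y$. Hence $\dim D_i\ge x-iy$.
\end{proof}

\begin{exmp}\label{ex:triangle}
Let $q\ge1$ and $\Omega=\{(i,j)\in\NN^2\mid i+j<q\}$. On $P=K^\Omega$ define $(S\xi)(i,j)=\xi(i+1,j)$ and $(T\xi)(i,j)=\xi(i,j+1)$, where $\xi$ is extended by zero. These operators commute and have the same image, and
\[(p,x,y)=\left(\tbinom{q+1}2,\,q,\,1\right).\]
For $\Phi=\{1,S,T,ST\}$ the $15$ subspaces \eqref{eq:graphs} are combinatorial. We denote their dimension function by $\delta_q$.
\end{exmp}

\section{Hilbert Series and Depth in Four Variables}\label{sec:four}

Let $\Ac$ be an arrangement of vector spaces of size $m$, and put $\ell=m+2$. For $i,j\ge0$ define
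\[
U(i,j)=\begin{cases}V&\text{if }i+j>m,\\ U_j&\text{if }i+j=m\text{ and }j\ge1,\\ 0&\text{otherwise,}\end{cases}
\]
and define $W(i,j)$ in the same way. For $a\in[0,m+1]^4$ put
\[
L_1(a)=\begin{cases}0&\text{if }a_2=0,\\ W(a_4,a_3)&\text{if }1\le a_2\le m,\\ V&\text{if }a_2=m+1,\end{cases}
\qquad
L_4(a)=\begin{cases}0&\text{if }a_3=0,\\ U(a_1,a_2)&\text{if }1\le a_3\le m,\\ V&\text{if }a_3=m+1.\end{cases}
\]
These subspaces increase with $a$, and $L_i(a)$ does not depend on $a_i$. Every point of $[0,\ell]^4$ has the form $a^F$. Writing $12$ for $\{1,2\}$ and so on, we define
\begin{equation}\label{eq:module}
M(\Ac)_{a^F}=\begin{cases}
L_1(a)\cap L_4(a)&\text{if }F=\emptyset,\\
L_i(a)&\text{if }F=i\in\{1,4\},\\
V&\text{if }F\in\{2,3,12,23,34\},\\
0&\text{otherwise.}\end{cases}
\end{equation}
The maps are inclusions, or zero if the target falls under the last case. The degrees in the last case form an upper set. Putting $V$ there would give an increasing family of subspaces, and $M(\Ac)$ is a quotient of that family. So $M(\Ac)$ is a module over $K[X_1,\dots,X_4]$.

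In each degree $b$, formula \eqref{eq:module} prescribes either $0$ or a space $U_s\cap W_t$, and the prescription depends only on $b$. Thus the Hilbert function of $M(\Ac)$ is a function $h_\tau$ of the type alone. Its values are zeros and entries of $\tau$, and every entry occurs. The same rule defines $h_\tau$ for any real matrix $\tau$.

\begin{prop}\label{prop:cm}
If $V\ne0$, then $M(\Ac)$ is Cohen--Macaulay of dimension $2$.
\end{prop}
\begin{proof}
The dimension is visible in \eqref{eq:module}, and we check \eqref{eq:depth}. For $a\ge0$ the complex $C_a$ is
\[L_1(a)\cap L_4(a)\to L_1(a)\oplus V\oplus V\oplus L_4(a)\to V^3.\]
The first map is the diagonal and the second takes consecutive differences, so $H^0=H^1=0$. If exactly one entry of $a$ is negative, then $C_a$ starts with an injective map in position $1$. If more are negative, it has no terms in positions $0$ and $1$.
\end{proof}

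\begin{exmp}\label{ex:dgkm}
Take $m=0$ and $V=K$, and keep only the two extreme values of the first and the last coordinate. The result is the ideal $(X_1X_2,X_2^2,X_2X_3,X_3^2,X_3X_4)$ of the ring $K[X_1,\dots,X_4]/(X_1X_3^2,X_1X_4,X_2^2X_4)$. Its polarization is the non-partitionable relative complex with five facets found in \cite{DGKM16}.
\end{exmp}

Now let $2\le d\le n-2$, $r=d-2$ and $g=(\ell,\ell,\ell,\ell,1,\dots,1)$. We write the points of $[0,g]$ as $(b,J,J')$ with $b\in[0,\ell]^4$, $J\subseteq[r]$ and $J'\subseteq[n-d-2]$.

\begin{dfn}
A function $h$ on $[0,g]$ \emph{encodes} $\tau$ if it vanishes whenever $J'\ne\emptyset$ or at least three entries of $b$ equal $\ell$, and if
\[\sum_{J\subseteq[r]}(-1)^{r-|J|}h(b,J,\emptyset)=h_\tau(b)\qquad\text{for all }b.\]
\end{dfn}

These are linear conditions on the pair $(h,\tau)$. The simplest function encoding $\tau$ equals $h_\tau(b)$ at $(b,[r],\emptyset)$ and vanishes elsewhere. We call it $\hat h_\tau$. If $\tau$ is the type of $\Ac$, it is the Hilbert function of
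\begin{equation}\label{eq:hat}
M(\Ac)\otimes_KX_5\cdots X_{d+2}\,K[X_5,\dots,X_{d+2}],
\end{equation}
a Cohen--Macaulay $R$-module of dimension $d$. Our main results rest on the following converse.

\begin{thm}\label{thm:rigid}
Let $M$ be a diagram of depth at least $d$ on $[0,g]$ in a measured category. If its dimension function encodes $\tau$, then the category contains an arrangement of type $\tau$.
\end{thm}
\begin{proof}
We remove the last $n-d-2$ coordinates by Lemma~\ref{lem:reduce}(1), and then $r$ further coordinates by Lemma~\ref{lem:reduce}(2). The hypothesis of (2) holds at each step, since a nonzero component has at most two of its first four coordinates equal to $\ell$. So we may assume that $n=4$, $d=2$ and $\dim M_b=h_\tau(b)$.

Put $v=\tau_{00}$ and $M^F(a)=M_{a^F}$ for $a\in[0,m+1]^4$. By \eqref{eq:depth} the sequence
\begin{equation}\label{eq:cech}
0\to M^\emptyset\to M^1\oplus M^2\oplus M^3\oplus M^4\xrightarrow{\ \partial\ }M^{12}\oplus M^{23}\oplus M^{34}
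\end{equation}
is exact at every $a$. We claim that all four maps in
\begin{equation}\label{eq:zigzag}
M^{12}(a)\leftarrow M^2(a)\to M^{23}(a)\leftarrow M^3(a)\to M^{34}(a)
\end{equation}
are isomorphisms. All five objects have dimension $v$.

Fix $a$ and put $\alpha=(a_1,m+1,0,a_4)$ and $\beta=(a_1,0,m+1,a_4)$. At $\alpha$ we have $M^\emptyset=M^4=0$ and $\dim M^1=v$. So $\partial$ is injective. It maps the flag
\[M^1\subseteq M^1\oplus M^2\subseteq M^1\oplus M^2\oplus M^3\]
into the flag $M^{12}\subseteq M^{12}\oplus M^{23}\subseteq M^{12}\oplus M^{23}\oplus M^{34}$, whose members have the same dimensions. Hence it induces isomorphisms on the successive quotients. The situation at $\beta$ is the mirror image. We obtain isomorphisms
\begin{gather*}
M^2(\alpha)\to M^{23}(\alpha),\qquad M^3(\alpha)\to M^{34}(\alpha),\\
M^3(\beta)\to M^{23}(\beta),\qquad M^2(\beta)\to M^{12}(\beta).
\end{gather*}
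Since $\beta^3\le a^3\le a^{23}=\beta^{23}$, both maps $M^3(\beta)\to M^3(a)\to M^{23}(a)$ are isomorphisms. This applies also with $\alpha$ in place of $a$, so the composite $M^3(\beta)\to M^3(\alpha)\to M^{34}(\alpha)$ is an isomorphism. Now $\beta^3\le a^3\le a^{34}\le\alpha^{34}$ shows that $M^3(a)\to M^{34}(a)$ is an isomorphism. The other two maps follow by symmetry, and the claim is proved.

The five terms of \eqref{eq:zigzag} are therefore isomorphic as functors of $a$. The first does not depend on $a_1,a_2$ and the last does not depend on $a_3,a_4$. So all their transition maps are isomorphisms, and we can identify all five compatibly with a constant functor $V$.

The map $M^1(a)\to M^{12}(a)$ is injective, by \eqref{eq:depth} in degree $(-1,a_2,a_3,a_4)$. Let $L_1'(a)\subseteq V$ be its image, and define $L_4'(a)$ in the same way. These subspaces increase with $a$, and \eqref{eq:cech} gives $M^\emptyset(a)\cong L_1'(a)\cap L_4'(a)$. For $1\le s,t\le m$ put
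\[U_s=L_4'(m-s,s,1,0),\qquad W_t=L_1'(0,1,t,m-t).\]
Their dimensions are $\tau_{s0}$ and $\tau_{0t}$. For $a=(m-s,s,t,m-t)$ we have $U_s\subseteq L_4'(a)$ and $W_t\subseteq L_1'(a)$, with equality by dimension. Hence $\dim(U_s\cap W_t)=h_\tau(a)=\tau_{st}$.
\end{proof}

\begin{prop}\label{prop:wild}
Let $m=2^{15}-1$. If $C\subseteq\Hc(n,d,g)$ contains, for every $q\ge1$, a function encoding $\tau(\delta_q)$, then $C$ is not semialgebraic.
\end{prop}
\begin{proof}
Take $\Phi$ as in Example~\ref{ex:triangle}, and regard $p,x,y$ as linear forms in $\delta$ by means of \eqref{eq:read}. Consider the real functions $\delta$ for which $\tau(\delta)$ is encoded by an element of $C$, and which satisfy \eqref{eq:staudt}, the equations expressing $ST=TS$ and $\im T\subseteq\im S$, and
\[y=1,\qquad x\ge1,\qquad p=x(x+1)/2.\]
Let $\Xi\subseteq\RR$ be the set of their values of $x$. If $C$ is semialgebraic, then so is $\Xi$, by the Tarski--Seidenberg theorem.

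By Example~\ref{ex:triangle}, $\Xi$ contains all positive integers. By Lemma~\ref{lem:limit}, Theorem~\ref{thm:rigid} and Lemmas~\ref{lem:family} and~\ref{lem:staudt}, each such $\delta$ comes from operators in a measured category. So Lemma~\ref{lem:ineq} gives
\[\frac{x(x+1)}2\ge jx-\binom j2=\frac{x(x+1)}2+\frac{(j-x)(x-j+1)}2 .\]
For $j=\lceil x\rceil$ this forces $x$ to be an integer. Thus $\Xi=\{1,2,3,\dots\}$, which is not semialgebraic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(2) and (3)]
Part (3) follows from Proposition~\ref{prop:wild} and the modules \eqref{eq:hat}.

For (2) we use \cite[Theorem 1.3]{KY1}. It states that over any field the following problem is undecidable: given the rank function $\rho$ of a matroid on $[k]$, are there an integer $c\ge1$ and subspaces $Y_1,\dots,Y_k$ of a vector space with $\dim\sum_{i\in A}Y_i=c\rho(A)$ for all $A$? Put $\delta(A)=\rho([k])-\rho(A)$. Passing to annihilators in the dual of $\sum_iY_i$, the question becomes whether some $c\delta$ is the dimension function of a family.

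Let $H$ be the generating series of $\hat h_{\tau(\delta)}$, extended to $\NN^n$ by composing with $a\mapsto\min(a,g)$. Its numerator can be computed from $\rho$. If $c\delta$ belongs to a family, then $cH$ is the Hilbert series of a module \eqref{eq:hat}. Conversely, let $cH$ be the Hilbert series of a module of depth at least $d$. By Lemma~\ref{lem:pull} we can apply Theorem~\ref{thm:rigid} to its restriction to $[0,g]$, in the category of vector spaces. Lemma~\ref{lem:family} then gives a family with dimension function $c\delta$.
\end{proof}

\begin{rem}
For $c=1$ the proof shows that $H$ itself is the series of a module of depth at least $d$ if and only if the matroid is representable over $K$. For instance, the Fano plane gives a series in four variables that belongs to a Cohen--Macaulay module exactly in characteristic $2$.
\end{rem}

\begin{cor}\label{cor:blocks}
Let $2\le d\le n-2$ and $c\ge1$. There is a Cohen--Macaulay module of dimension $d$ whose Hilbert series is not a nonnegative real combination of series of modules of depth at least $d$ with all components of dimension at most $c$.
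\end{cor}
\begin{proof}
Only $\NN^n$-graded modules can occur in such a combination for a module \eqref{eq:hat}. Their Hilbert functions have finitely many restrictions to $[0,g]$, and these span a polyhedral subcone of $\Hc(n,d,g)$. By Proposition~\ref{prop:wild} it misses some $\hat h_{\tau(\delta_q)}$.
\end{proof}

\section{Flag Vectors of Cohen--Macaulay Complexes}\label{sec:flag}

If $\Delta$ is $n$-colored, let $X_i$ act on $K[\Delta]$ as the sum of the vertices of color $i$. This makes $K[\Delta]$ a $(1,\dots,1)$-determined module of unchanged depth. Its Hilbert function on $\{0,1\}^n$ is the flag $f$-vector.

\begin{proof}[Proof of Theorem~\ref{main2}(1)]
By Theorem~\ref{main1}(1), $K[\Delta]$ has a Hilbert decomposition of depth at least $d$. On $\{0,1\}^n$ each summand restricts to zero or to the indicator vector of an interval $[F,G]$ with $|G|\ge d$, and $|G|=d$ since $\dim\Delta=d-1$. Conversely, take the join of $N$ points of each color in $F$ and one point of each color in $G\setminus F$. This complex is Cohen--Macaulay, and its flag $f$-vector divided by $N^{|F|}$ tends to the indicator vector of $[F,G]$.
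\end{proof}

We also need colored Boolean cell complexes, in which the cells are simplices but need not be determined by their vertices. A \emph{relative complex} is a difference $Q=\Sigma\setminus A$ of such a complex and a subcomplex containing the empty face. It is \emph{simplicial} if $\Sigma$ is a simplicial complex. Its module $K^Q$ has the cells of color set $F$ as a basis in degree $F$. For $i\notin F$, the variable $X_i$ sends such a cell to the sum of the cells of $Q$ with color set $F\cup\{i\}$ that contain it.

The complexes $C_a(K^Q)$ are direct sums of the cochain complexes of the sets $Q_{\ge\sigma}$, for $\sigma\in\Sigma$. Each of these is the kernel of the restriction from $\Sigma_{\ge\sigma}$ to $A_{\ge\sigma}$. The latter two compute the local cohomology of $|\Sigma|$ and $|A|$ at an interior point of $\sigma$, or their reduced cohomology if $\sigma$ is empty. Hence, as in Munkres' theorem \cite{Mun84}, the depth of $K^Q$ does not change under subdivision and recoloring.

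The next lemma passes from relative complexes to ordinary ones. It adapts the idea of \cite{DGKM16} to glue many copies along the boundary. The complex $A^+$ in the proof is the one studied by Biermann and Van Tuyl \cite{BVT13}.

\begin{lem}\label{lem:absolute}
Let $Q$ be an $n$-colored relative simplicial complex whose faces have at most $d\le n$ vertices. If $\depth K^Q\ge d$, then its flag $f$-vector lies in $\Fc(n,d)$.
\end{lem}
\begin{proof}
Write $Q=\Sigma\setminus A$ with $\Sigma$ generated by $Q$. For a map $\eta\colon A\to[N]$ and a vertex $u$, let $u^\eta$ be the pair consisting of $u$ and the restriction of $\eta$ to $\{\alpha\in A\mid u\notin\alpha\}$. It gets the color of $u$. The sets $\sigma^\eta=\{u^\eta\mid u\in\sigma\}$ with $\sigma\in\Sigma$ form a complex $\Sigma'$, and those with $\sigma\in A$ form a subcomplex $A'$.

A face $\sigma\in Q$ lies in no face of $A$, so $\sigma^\eta$ determines $\eta$. Thus $\Sigma'\setminus A'$ consists of $N^{|A|}$ copies of $Q$, with no inclusions between different copies. For $\sigma\in A$ the face $\sigma^\eta$ does not depend on $\eta(\sigma)$. So $A'$ has $O(N^{|A|-1})$ faces.

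Take one new vertex of each color. Let $A^+$ consist of all unions of a face $\alpha\in A'$ with new vertices whose colors do not occur in $\alpha$. Filtering by $|\alpha|$ shows that $K[A^+]$ is a free $R$-module. Hence the $(d-1)$-skeleton $A''$ of $A^+$ is Cohen--Macaulay. We have $\Sigma'\cap A''=A'$, so for $\Delta=\Sigma'\cup A''$ there is an exact sequence
\[0\to (K^Q)^{\oplus N^{|A|}}\to K[\Delta]\to K[A'']\to0.\]
Therefore $\Delta$ is Cohen--Macaulay of dimension $d-1$. Its flag $f$-vector divided by $N^{|A|}$ tends to that of $Q$.
\end{proof}

Let $m\ge2$, $\ell=m+2$, $d\ge6m+6$ and $n\ge d+2$. Divide the colors into four rows of $\ell$ colors each, then $r=d+2-4\ell\ge2m$ colors, and the remaining $n-d-2$ colors. Let $\iota\colon[0,\ell]^4\to\{0,1\}^{4\ell}$ send $b$ to the set consisting of the first $b_i$ colors of row $i$, for all $i$. Let $\pi$ send a set to the lengths of its longest initial segments in the four rows. Both maps preserve minima, and $\pi\iota$ is the identity. Composition with $\pi$ is polarization.

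Extend $\iota$ by the identity on the other colors. By Lemma~\ref{lem:pull} and the Auslander--Buchsbaum formula, $f\mapsto f\circ\iota$ is a linear map
\begin{equation}\label{eq:restrict}
\Fc(n,d)\to\Hc(n-4\ell+4,\,r+2,\,g),\qquad g=(\ell,\ell,\ell,\ell,1,\dots,1).
\end{equation}

\begin{prop}\label{prop:realize}
Let $\Ac$ be an arrangement of size $m$ and type $\tau$ that consists of combinatorial subspaces. Then there is an $f\in\Fc(n,d)$ such that $f\circ\iota$ encodes $\tau$. The entries of $f$ are at most $\dim V$ times a constant depending only on $n$.
\end{prop}
\begin{proof}
We construct a relative complex $Q$, compute its depth, and subdivide it.

\emph{Construction.} Take a simplex $c_0$ with $m$ colors. For $1\le i\le m$ attach a second such simplex $c_i$ along the facet $e_i$ of $c_0$ that misses color $i$. Let $E=\{c_0,\dots,c_m,e_1,\dots,e_m\}$, and let $i(\gamma)$ be the subscript of $\gamma\in E$. For $\gamma,\gamma'\in E$ put
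\[V(\gamma,\gamma')=U_{i(\gamma)}\cap W_{i(\gamma')}.\]
We define a Boolean cell complex $\Lambda$ with $2m$ colors. It has a cell $(\gamma,\gamma',\beta)$ for every block $\beta$ of $V(\gamma,\gamma')$, colored like the join of $\gamma$ and $\gamma'$ on disjoint sets of colors. In addition it has one \emph{ground cell} for every set of colors, and these form a simplex.

The face of $(\gamma,\gamma',\beta)$ corresponding to faces $\bar\gamma\subseteq\gamma$ and $\bar\gamma'\subseteq\gamma'$ is $(\bar\gamma,\bar\gamma',\bar\beta)$ if $\bar\gamma,\bar\gamma'\in E$ and $\beta$ lies in a block $\bar\beta$ of $V(\bar\gamma,\bar\gamma')$. Otherwise it is a ground cell. This rule is transitive, because $V(\bar\gamma,\bar\gamma')\subseteq V(\gamma,\gamma')$ and every block of the smaller space is a union of blocks of the larger one.

Form the join of $\Lambda$ with a simplex on the first $4\ell$ colors. Let $Q$ consist of the cells $(F,\gamma,\gamma',\beta)$ such that \eqref{eq:module} prescribes a space $U_s\cap W_t$ in degree $\pi(F)$, and
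\[(s=0\text{ or }\gamma=c_s)\quad\text{and}\quad(t=0\text{ or }\gamma'=c_t).\]
When $F$ grows, each of $s$ and $t$ stays the same or becomes $0$, until $\pi(F)$ enters the upper set of the last case in \eqref{eq:module}. So $Q$ is a difference of two upper sets of cells, that is, a relative complex. Its cells have at most $4\ell-2+2m$ vertices, since at least two rows of $F$ are incomplete.

\emph{Depth.} Let $R'$ be the polynomial ring on the $2m$ colors of $\Lambda$. Fix $F$, with $s,t$ as above, and consider the $R'$-module spanned by the cells with this $F$. Group the cells by the pair $(i(\gamma),i(\gamma'))$. Multiplication by a variable keeps these indices or replaces one of them by $0$, so the groups give a filtration. Within a group, each of $\gamma,\gamma'$ runs through a set $\{c_i\}$ or $\{e_i,c_i\}$. These are intervals ending in a face with all $m$ colors. Hence the quotients of the filtration are free, and so is the module. Its numbers of generators are the dimensions of the following spaces:
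\begin{itemize}
\item $U_s\cap W_t$, in the degree with all $2m$ colors;
\item if $s=0$, $U_i\cap W_t$, in the degree missing color $i$ of the first kind;
\item if $t=0$, $U_s\cap W_j$, in the degree missing color $j$ of the second kind;
\item if $s=t=0$, $U_i\cap W_j$, in the degree missing both.
\end{itemize}

Send $(F,\gamma,\gamma',\beta)$ to the indicator function of $\beta$ in $V$, with a factor $-1$ for each of $\gamma,\gamma'$ that lies in $\{c_1,\dots,c_m\}$. In each of the degrees above, this map is onto the listed space. It kills the multiples of the variables of $R'$, because the contributions of $c_0$ and $c_i$ to the coboundary of a cell over $e_i$ cancel. So it identifies the quotient by these variables with the listed spaces, compatibly with enlarging $F$.

It follows that the quotient of $K^Q$ by the variables of $R'$ is a direct sum of modules $M(\Ac')\circ\pi$. For the first item $\Ac'=\Ac$. For the second, $\Ac'$ has ambient space $U_i$, first list zero and second list $(U_i\cap W_j)_j$. The third is symmetric. For the fourth the ambient space is $U_i\cap W_j$ and both lists are zero. By Proposition~\ref{prop:cm} and Lemma~\ref{lem:pull}, all these modules have depth at least $4\ell-2$. Since $K^Q$ is free over $R'$, we get $\depth K^Q\ge4\ell-2+2m$. Freeness also gives
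\begin{equation}\label{eq:euler}
\sum_{J\subseteq[2m]}(-1)^{2m-|J|}f_{F,J}(Q)=h_\tau(\pi(F)).
\end{equation}

\emph{Subdivision.} Subdivide $\Lambda$ barycentrically, and color the barycenter of a cell by its number of vertices. This turns $Q$ into a relative simplicial complex with the same depth and the same number of colors. Equation \eqref{eq:euler} is preserved, as its left side is an Euler characteristic. Finally add one vertex of each of the next $r-2m$ colors to every face of $Q$. Now the depth is at least $d$ and the faces have at most $d$ vertices. By Lemma~\ref{lem:absolute} the flag $f$-vector $f$ lies in $\Fc(n,d)$, and by \eqref{eq:euler} the function $f\circ\iota$ encodes $\tau$. The bound holds because each $V(\gamma,\gamma')$ has at most $\dim V$ blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(2) and (3)]
Let $m=2^{15}-1$ and $d_0=6m+6$. By Proposition~\ref{prop:realize} and Example~\ref{ex:triangle}, the image of \eqref{eq:restrict} satisfies the hypothesis of Proposition~\ref{prop:wild}. A linear image of a semialgebraic set is semialgebraic, so (2) follows.

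For (3), let $\Pi$ be a finitely presented solvable group with unsolvable word problem \cite{Kha81}. Present it as a monoid, by adding inverse generators and the corresponding relators. Given a word $w$, let $\Phi$ consist of the empty word $1$, the generators, and all prefixes of $w$ and of the relators. Impose \eqref{eq:staudt} on $\delta$. Impose also the equations expressing $\chi=\psi\varphi$ whenever the word $\chi$ is $\psi$ followed by a generator $\varphi$, and $\chi=1$ for each relator $\chi$.

Put $m=2^{3+3|\Phi|}-1$ and $d=6m+6$. Let $L$ be the space of all $f$ such that $f\circ\iota$ encodes $\tau(\delta)$ for a solution $\delta$. On $L$ the function $\delta$ depends linearly on $f$. By \eqref{eq:read}, $p-\dim\ker(w-1)$ is therefore a linear form on $L$. Both $L$ and this form can be computed from $w$. We claim that the form vanishes on $L\cap\Fc(d+2,d)$ if and only if $w=1$ in $\Pi$.

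As in the proof of Proposition~\ref{prop:wild}, a point of this intersection gives operators in a measured category. They form a representation of $\Pi$, so the form vanishes if $w=1$.

Suppose that $w\ne1$. Since $\Pi$ is amenable, it has right F{\o}lner sets $\Omega_q$. Let $\varphi\in\Phi$ act on $K^{\Omega_q}$ by $(\varphi\xi)(\omega)=\xi(\omega\varphi)$, where $\xi$ is extended by zero. The subspaces \eqref{eq:graphs} are then combinatorial, and each imposed relation holds up to an operator of rank $o(|\Omega_q|)$. Moreover $\dim\ker(w-1)\le|\Omega_q|/2$, because right multiplication by $w$ has no fixed point. Let $f_q$ be the vector given by Proposition~\ref{prop:realize}. The sequence $f_q/|\Omega_q|$ is bounded. Any limit point lies in $L\cap\Fc(d+2,d)$, and the form is at least $1/2$ there. This proves the claim and the theorem.
\end{proof}

\end{document}
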